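\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Real}{\mathbf R}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Symbols modulo $N$ and Bloch--Kato Selmer groups]{Symbols modulo $N$ on
elliptic curves and the Bloch--Kato Selmer group for $L(E,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $E/\Q$ the Bloch--Kato conjecture on $L(E,2)$ involves
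the Selmer group of $H^1(E_{\overline\Q},\Q/\Z)$, which takes the place that
the Tate--Shafarevich group has at $s=1$. We prove that for every $n\ge 2$
there are infinitely many $E/\Q$ for which this group contains $(\Z/n)^2$. The
proof uses symbols in $K_2$ of the function field whose tame symbols are high
powers, and transfers the resulting Galois cohomology classes by global
duality. The same classes show that for every prime $p\ge7$ there are
infinitely many $E/\Q$ such that the class group of $\Q(E[p])$ has two copies
of the contragredient of $E[p]$ as a quotient.
\end{abstract}

\maketitle

\section*{Introduction}

This paper shows that every integer occurs as the order of an element in the
Selmer group that Bloch and Kato \cite{BK} attach to the value $L(E,2)$, as
$E$ runs through the elliptic curves over $\Q$. Questions of this kind begin
with class groups, where Nagell \cite{Na} treated imaginary quadratic fields
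and Yamamoto \cite{Ya} and Weinberger \cite{We} treated real ones. For the
value $L(E,1)$ it is a well-known problem whether every prime divides the
order of the Tate--Shafarevich group of some $E/\Q$ (see \cite{DS}, and
\cite{SW} for abelian varieties of growing dimension). Kimura \cite{Ki}
recently answered the corresponding question for the tame kernels of real
quadratic fields. For $L(E,2)$ we know of no earlier result that produces
elements of arbitrarily large prime order.

The Selmer group in question, denoted by $\Sel(E)$, lies in the cohomology of
the Galois modules $E[p^\infty](-1)$. Geometry does not supply classes for
these modules directly. It supplies classes for the dual modules $T_pE(1)$,
through elements of $K_2(E)$. Following Bloch \cite{Bl}, one finds such
elements among the symbols $\{f,g\}$ whose tame symbols are roots of unity. In
\S\ref{symbols} we only ask that the tame symbols be $N$-th powers. Such a
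symbol still defines a class in $H^1(\Q,E[N](1))$, and the weaker condition
can be met by three symbols at once on a family of curves with three
parameters.

The second ingredient is global duality. One class of large order in
$H^1(\Q,E[p^\infty](1))$, locally trivial away from $p$, is accounted for by
the Euler characteristic. Conjecturally it comes from the integral part of
$K_2(E)$, see \cite{BG}. We show in \S\ref{duality} that each further class
produces an element of large order in $\Sel(E)$. This is modelled on
Yamamoto's treatment of real quadratic fields, in which one of two Kummer
classes is lost to the fundamental unit.

The curves we use are
\[
y^2=x\Bigl(x^2+\Bigl(\sum_i m_i^2-2\sum_{i<j}m_im_j\Bigr)x+16m_0m_1m_2m_3\Bigr),
\qquad m=(-t_0^e,t_1^e,t_2^e,1),
\]
where $e$ is sufficiently divisible and $t_0,t_1,t_2$ are primes. Each has
three evident rational points, and each point gives a class. We prove that the
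classes are independent by letting the group $\mu_e^3$ act on the $t_i$: it
changes each class by a multiple of the Kummer class of the corresponding
point. The number of bad primes is not bounded in this family, so the local
conditions have to be checked at all but boundedly many of them. This is done
in Proposition \ref{local}, and the $t_i$ are chosen in \S\ref{parameters} so
that the remaining primes cause only a bounded loss. The outcome is Theorem
\ref{main}: \emph{for every $n\ge2$ there are infinitely many $E/\Q$ with
$(\Z/n)^2\subset\Sel(E)$.}

Two limitations should be stated. First, the Bloch--Kato conjecture predicts
that $\Sel(E)$ is finite, in which case it is dual to the Tate--Shafarevich
group of the motive $h^1(E)(2)$. We neither prove nor use this finiteness. It
enters only as a hypothesis of Corollary \ref{sha}. Second, we prove nothing
about the Tate--Shafarevich group at $s=1$.

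Finally, the construction has a consequence for ideal class groups. Prasad and
Shekhar \cite{PS} used rational points and Tate--Shafarevich classes to find
the representation $E[p]$ in the class group of $\Q(E[p])$. In Theorem
\ref{classgroup} we find its contragredient, with multiplicity at least two,
for every $p\ge7$.

\section{Notation and Definitions}

\subsection{General notation}
For a field $k$ of characteristic zero let $G_k$ be its absolute Galois group,
and write $H^i(k,\cdot)$ for continuous Galois cohomology. The letters $p$ and
$v$ denote prime numbers. We write $I_v\subset G_{\Q_v}$ for the inertia
group, $\Fr_v$ for an arithmetic Frobenius, and $\epsilon$ for the $p$-adic
cyclotomic character.

For an elliptic curve $E/k$ and a prime $p$ put
\[
T=H^1(E_{\overline k},\Z_p(2))\cong T_pE(1),\qquad
T^*=H^1(E_{\overline k},\Z_p)\cong T_pE(-1).
\]
Let $V=T\otimes\Q_p$ and $W=V/T$, and define $V^*$ and $W^*$ in the same way.
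Then $T^*=\Hom(W,\mu_{p^\infty})$. For a power $N>1$ of $p$ put $M_N=T/NT$ and
$M_N^*=T^*/NT^*=\Hom(M_N,\mu_N)$. Division by $N$ identifies these modules
with $W[N]$ and $W^*[N]$.

\begin{lem}\label{invariants}
Let $E$ be an elliptic curve over $\Q_v$.
\begin{enumerate}[(a)]
\item $H^0(\Q_v,V)=0$, so $H^0(\Q_v,W)$ is finite.
\item If $E$ does not have split multiplicative reduction, then
$H^0(\Q_v,W^*)$ is finite.
\item If $v\ne p$ and $E$ has non-split multiplicative reduction, then
$\#H^0(\Q_v,W^*)$ divides $2(v+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $E$ acquires good reduction over a finite extension. The
Frobenius eigenvalues on $V$ and $V^*$ over that extension (on
$D_{\mathrm{cris}}$ if $v=p$) are Weil numbers of odd weight, so there are no
invariants. Otherwise $E$ is the twist of a Tate curve by a character $\eta$
of order at most $2$. Then $V$ has constituents $\eta\epsilon^2$ and
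$\eta\epsilon$, and $V^*$ has constituents $\eta$ and $\eta\epsilon^{-1}$.
This gives (a) and (b). In (c) the last two characters take the values $-1$
and $-v^{-1}$ on $\Fr_v$.
\end{proof}

\subsection{Selmer groups}\label{selmer}
Let $E/\Q$ be an elliptic curve. As in \cite[\S3]{BK}, let $H^1_f(\Q_v,V^*)$
be the subspace of unramified classes if $v\neq p$, and of crystalline classes
if $v=p$. Let $H^1_f(\Q_v,W^*)$ be its image in $H^1(\Q_v,W^*)$. Define
\[
\Sel_p(E)=\{c\in H^1(\Q,W^*):\ c_\infty=0,\
c_v\in H^1_f(\Q_v,W^*)\text{ for all }v\}
\]
and $\Sel(E)=\bigoplus_p\Sel_p(E)$.

The same definition can be made for $W$. The quotient of the resulting group
by its maximal divisible subgroup is the $p$-part of the Tate--Shafarevich
group of $h^1(E)(2)$. By Flach \cite{Fl} it is Pontryagin dual to the quotient
of $\Sel_p(E)$ by its maximal divisible subgroup. Since $L(E,2)\ne0$, the
conjectures of \cite{BK} predict that $\Sel_p(E)$ is finite.

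\subsection{Duality and irreducibility}
We use the following formula of Greenberg and Wiles, see \cite[(8.7.9)]{NSW}.

\begin{thm}\label{GW}
Let $M$ be a finite $G_\Q$-module and $M^*=\Hom(M,\overline\Q^\times)$. For
each place $w$ of $\Q$ let $L_w\subset H^1(\Q_w,M)$ be a subgroup, equal to
the unramified subgroup for almost all $w$. Let $\mathcal A\subset H^1(\Q,M)$
be the subgroup defined by the conditions $L_w$, and let
$\mathcal B\subset H^1(\Q,M^*)$ be defined by their annihilators $L_w^\perp$.
Then both groups are finite and
\[
\frac{\#\mathcal A}{\#\mathcal B}
=\frac{\#H^0(\Q,M)}{\#H^0(\Q,M^*)}\prod_w\frac{\#L_w}{\#H^0(\Q_w,M)}.
\]
\end{thm}

We apply this to $M=M_N$ and a finite set of primes $\Sigma$ containing $p$.
We always take $L_w=H^1(\Q_w,M_N)$ for $w\in\Sigma\cup\{\infty\}$, and a
subgroup $L_v$ of order $\#H^0(\Q_v,M_N)$ for $v\notin\Sigma$. The formula
then reads
\begin{equation}\label{ratio}
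\frac{\#\mathcal A}{\#\mathcal B}
=\theta N\,\frac{\#H^0(\Q,M_N)}{\#H^0(\Q,M_N^*)}
\prod_{v\in\Sigma}\#H^0(\Q_v,M_N^*),
\end{equation}
where $\theta\in\{1,2\}$, and $\theta=1$ for odd $p$. Indeed, by the local
Euler characteristic formula the factor at $v\in\Sigma$ is
$\#H^0(\Q_v,M_N^*)$, multiplied by $N^2$ if $v=p$. As a $G_\Real$-module $T$
is either $\Z_p\oplus\Z_p(1)$ or $\Z_p[G_\Real]$, so the factor at $\infty$ is
$\theta/N$.

We also need Hilbert's irreducibility theorem for prime arguments.

\begin{lem}\label{hilbert}
Let $\Phi\in\Q[Y_1,\dots,Y_r,X]$ be irreducible and monic in $X$. Every
coprime residue class contains infinitely many primes $y$ such that
$\Phi(y,Y_2,\dots,Y_r,X)$ is irreducible.
\end{lem}

\begin{proof}
By Hilbert's theorem we can specialize $Y_2,\dots,Y_r$ in $\Q$ so that $\Phi$
stays irreducible. As $\Phi$ is monic, this reduces us to $r=1$. In that case
only $O(H^{1/2})$ integers $|y|\le H$ are exceptional \cite[\S9.7]{Se2},
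whereas the residue class contains $\gg H/\log H$ primes up to $H$.
\end{proof}

\section{Selmer group and locally trivial classes}\label{duality}

In this section we bound $\Sel_p(E)$ from below in terms of classes with
coefficients in $W$. Let $\Sigma$ be a finite set of primes containing $p$, at
none of which $E/\Q$ has split multiplicative reduction. Put
\[
A^\Sigma=\{c\in H^1(\Q,W):\ c_v=0\text{ for all primes }v\notin\Sigma\},
\qquad h=\prod_{v\in\Sigma}\#H^0(\Q_v,W^*).
\]
The number $h$ is finite by Lemma \ref{invariants}.

\begin{prop}\label{transfer}
Let $d,\nu,\kappa$ be positive integers with $p^{\kappa-\nu}>4h^3$. If
$A^\Sigma$ contains $(\Z/p^\kappa)^{d+1}$, then $\Sel_p(E)$ contains
$(\Z/p^\nu)^d$.
\end{prop}

\begin{proof}
Write $A=A^\Sigma$. Let $B\subset\Sel_p(E)$ consist of the classes that vanish
at all $v\in\Sigma$. Let $N>1$ be a power of $p$, and for $v\notin\Sigma$ put
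\[
L_v=\ker\bigl(H^1(\Q_v,M_N)\to H^1(\Q_v,W)\bigr)\cong H^0(\Q_v,W)/N.
\]
Since $H^0(\Q_v,W)$ is finite, $L_v$ has order $\#H^0(\Q_v,M_N)$. If $E$ has
good reduction at $v$, then $W/(\Fr_v-1)W=0$. So $L_v$ contains the unramified
subgroup, and equals it because the orders agree. Let $\mathcal A_N$ and
$\mathcal B_N$ be the groups in (\ref{ratio}) for these local conditions.

The map $\mathcal A_N\to A[N]$ is surjective. Its kernel is $H^0(\Q,W)/N$,
which has order $\#H^0(\Q,M_N)$. As $\Sigma$ is not empty, (\ref{ratio}) gives
\begin{equation}\label{first}
N\,\#\mathcal B_N\le\#A[N]\le 2hN\,\#\mathcal B_N.
\end{equation}

Next we describe $L_v^\perp$ for $v\notin\Sigma$. By local duality it is the
image of $H^1(\Q_v,T^*)$ in $H^1(\Q_v,M_N^*)$, that is, the kernel of the
connecting map to $H^2(\Q_v,T^*)$. This map factors through $H^1(\Q_v,W^*)$.
Hence $L_v^\perp$ consists of the classes whose image in $H^1(\Q_v,W^*)$ comes
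from $H^1(\Q_v,V^*)$. Now
\[
\dim H^1(\Q_v,V^*)=\dim H^0(\Q_v,V^*)+\dim H^0(\Q_v,V)=\dim H^1_f(\Q_v,V^*)
\]
by Lemma \ref{invariants}(a). So $L_v^\perp$ is the preimage of
$H^1_f(\Q_v,W^*)$.

Let $\widetilde B$ be the preimage of $B[N]$ in $H^1(\Q,M_N^*)$. It surjects
onto $B[N]$ with kernel $H^0(\Q,W^*)/N$, of order at most $h$. By the last
paragraph $\mathcal B_N$ is the kernel of the localization map
\[
\widetilde B\to\bigoplus_{w\in\Sigma\cup\{\infty\}}H^0(\Q_w,W^*)/N,
\]
whose target has order at most $2h$. Therefore
$h^{-1}\#\mathcal B_N\le\#B[N]\le 2h\,\#\mathcal B_N$. With (\ref{first}) this
yields
\[
\frac{1}{2h^2}\,\frac{\#A[N]}{N}\le\#B[N]\le 2h\,\frac{\#A[N]}{N}.
\]

By hypothesis $\#A[p^\kappa]/\#A[p^\nu]\ge p^{(d+1)(\kappa-\nu)}$. Taking
$N=p^\kappa$ and $N=p^\nu$ we find
\[
\frac{\#B[p^\kappa]}{\#B[p^\nu]}\ge\frac{p^{d(\kappa-\nu)}}{4h^3}
>p^{(d-1)(\kappa-\nu)}.
\]
So $B[p^i]/B[p^{i-1}]$ has order at least $p^d$ for some $i>\nu$, and then $B$
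contains $(\Z/p^i)^d$.
\end{proof}

\section{Symbols modulo $N$}\label{symbols}

We now construct classes to which Proposition \ref{transfer} applies. We first
treat one curve with one rational point, and then give a family with three
points.

\subsection{The set-up}\label{setup}
Consider an elliptic curve
\[
E:\ y^2=x(x^2+ax+b)
\]
over a field $k$ of characteristic zero, with origin $O$ and the point
$P_0=(0,0)$ of order two. The function $f=x^2/b$ has divisor $4(P_0)-4(O)$.
It satisfies $f(-X)=f(X)$ and $f(X+P_0)=f(X)^{-1}$. Given
$P\in E(k)\setminus\{O,P_0\}$, put
\[
g(X)=f(X-P),\qquad r=f(P)\in k^\times,\qquad C=\{O,P_0,P,P+P_0\}.
\]
Then $f$ and $g$ are units on $U=E\setminus C$. The tame symbol of $\{f,g\}$
at $X\in C$ is $(g^{\ord_Xf}/f^{\ord_Xg})(X)$. It equals $r^{-4}$ at $O$ and
$P_0$, and $r^4$ at $P$ and $P+P_0$. The total tame symbol is thus
$r^4\otimes D$, where
\[
D=(P)+(P+P_0)-(O)-(P_0).
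\]
The divisor $D$ has degree zero and sum $2P$.

Let $\Lambda$ be the group of divisors of degree zero supported on $C$, and
put $\widetilde T=H^1(U_{\overline k},\Z_p(2))$. The residue maps give an
exact sequence of free $\Z_p$-modules
\begin{equation}\label{residue}
0\to T\to\widetilde T\to\Z_p(1)\otimes\Lambda\to0.
\end{equation}
Since $U$ is an affine curve, the Hochschild--Serre spectral sequence gives
maps $H^2(U,\Z/p^i(2))\to H^1(k,\widetilde T/p^i)$. Apply them to the cup
product of the Kummer classes of $f$ and $g$. In the limit over $i$ we obtain
a class
\[
s(P)\in H^1(k,\widetilde T).
\]
The residue of a cup product of Kummer classes is the Kummer class of the tame
symbol. So, with a suitable sign convention in (\ref{residue}), the image of
$s(P)$ in $H^1(k,\Z_p(1))\otimes\Lambda$ is $r^4\otimes D$.

We call $\xi\in H^1(k,M_N)$ a \emph{descent of $s(P)$ modulo $N$} if its image
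in $H^1(k,\widetilde T/N)$ is the reduction of $s(P)$. A descent exists if
$r^4$ is an $N$-th power in $k$.

\begin{prop}\label{local}
Let $k=\Q_v$ with $v\nmid 2p$. Suppose that
\begin{enumerate}[(L1)]
\item $a\in\Z_v$ and $b,\,x(P)\in\Z_v^\times$;
\item $P$ reduces to a non-singular point of the cubic $y^2=x(x^2+ax+b)$ over
$\F_v$.
\end{enumerate}
Then every descent $\xi$ of $s(P)$ modulo $N$ is unramified and has trivial
image in $H^1(\Q_v,W)$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the strict henselization of $\Z_v$, and let
$\mathcal E/\mathcal O$ be the projective cubic defined by the given equation.
It is a normal scheme with integral special fibre. Its smooth locus
$\mathcal E^0$ is a group scheme, whose complement is at most one closed
point. By (L1) and (L2) the four points of $C$ extend to pairwise disjoint
sections of $\mathcal E^0$. Let $\mathcal U$ be their complement in
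$\mathcal E$.

As $b$ is a unit, $f$ is a unit on $\mathcal U$. Translation by $P$ is an
automorphism of $\mathcal E^0$, so $g$ is a unit on
$\mathcal U\cap\mathcal E^0$. By normality $g$ is a unit on $\mathcal U$.

Proper base change gives $H^2(\mathcal E,\mu_{p^i})=\Z/p^i$, and each of the
four sections has class $1$ in this group. Since the sections lie in the
smooth locus we have the Gysin sequence
\[
H^1(\mathcal U,\mu_{p^i})\to\bigoplus_C\Z/p^i
\xrightarrow{\ \mathrm{sum}\ }\Z/p^i\to H^2(\mathcal U,\mu_{p^i})\to0.
\]
Hence $H^2(\mathcal U,\Z/p^i(2))=0$, and every element of $\Lambda/p^i$ is the
residue of a class on $\mathcal U$. Passing to the generic fibre, and to the
limit over $i$, we deduce:
\begin{enumerate}[(i)]
\item $s(P)$ restricts to zero in $H^1(I_v,\widetilde T)$;
\item the map $\widetilde T^{I_v}\to\Z_p(1)\otimes\Lambda$ is surjective.
\end{enumerate}
By (ii) the map $H^1(I_v,M_N)\to H^1(I_v,\widetilde T/N)$ is injective. So
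$\xi$ is unramified by (i).

Put $\widetilde V=\widetilde T\otimes\Q_p$ and
$\widetilde W=\widetilde V/\widetilde T$. By Lemma \ref{invariants}(a) and
(\ref{residue}) we have $H^0(\Q_v,\widetilde V)=0$. Thus $\Fr_v-1$ is
invertible on $\widetilde V^{I_v}$, and (i) shows that $s(P)$ vanishes in
$H^1(\Q_v,\widetilde V)$. The image of $\xi$ in $H^1(\Q_v,\widetilde W)$ is
the image of $s(P)/N\in H^1(\Q_v,\widetilde V)$, so it is zero.

It remains to show that $H^1(\Q_v,W)\to H^1(\Q_v,\widetilde W)$ is injective.
By (ii) the sequence
\[
0\to T^{I_v}\otimes\Q_p/\Z_p\to\widetilde T^{I_v}\otimes\Q_p/\Z_p
\to\mu_{p^\infty}\otimes\Lambda\to0
\]
is exact, and $\Fr_v-1$ is surjective on its first term. So every
Galois-invariant element of $\mu_{p^\infty}\otimes\Lambda$ lifts to an
invariant element of $\widetilde W$. This is the required injectivity.
\end{proof}

\subsection{Construction of the family}\label{family}
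For $m=(m_0,m_1,m_2,m_3)$ let $E_m$ be the cubic $y^2=x(x^2+ax+b)$ with
\[
a=\sum_i m_i^2-2\sum_{i<j}m_im_j,\qquad b=16m_0m_1m_2m_3.
\]
These curves also arise from the sunset Feynman graph, see \cite{BKV}. For
$\{j,j',j''\}=\{1,2,3\}$ we have
\begin{equation}\label{identity}
a+4m_0m_j+4m_{j'}m_{j''}=(m_0+m_j-m_{j'}-m_{j''})^2.
\end{equation}
The equation of $E_m$ can be written as $(y/x)^2=x+a+b/x$. So $E_m$ contains
the three points
\[
P_j=\bigl(4m_0m_j,\ 4m_0m_j(m_0+m_j-m_{j'}-m_{j''})\bigr),
\qquad\text{with}\quad r_j=f(P_j)=\frac{m_0m_j}{m_{j'}m_{j''}}.
\]

From now on $m_3=1$. Let $Y$ be the open subscheme of
$\operatorname{Spec}\Q[m_0,m_1,m_2]$ on which $b(a^2-4b)$ is invertible, and
let $K_0$ be its function field. We control the generic member of the family
by means of one special member. At $m=(-1,1,2,1)$ for $j=1$, and at
$m=(-1,2,1,1)$ for $j=2,3$, the pair $(E_m,P_j)$ specializes to
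\[
E':\ y^2=x(x^2+5x-32),\qquad P'=(-4,12).
\]

\begin{lem}\label{special}
\begin{enumerate}[(a)]
\item The point $P'$ has infinite order and is not divisible in $E'(\Q)$ by
any odd prime.
\item The image of $G_\Q$ in $\operatorname{Aut}(T_pE')$ is open for every
$p$. For $p\ge7$ its reduction modulo $p$ is $\GL_2(\F_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The points $P',2P',3P',6P'$ have $x$-coordinates $-4,4,-1,121/16$. The
last is not an integer, so $P'$ has infinite order.

Suppose $P'=pX$ with $p$ odd and $X\in E'(\Q)$. Then $P'+P_0=p(X+P_0)$. The
points $P'$ and $P'+P_0$ are integral, hence so are $X$ and $X+P_0$. Their
$x$-coordinates have product $-32$. Among the divisors $x$ of $32$, the number
$x+5-32/x$ is a square exactly for $x=-4,4,-1,8,-8,32$. These are the
$x$-coordinates of $iP'$ and $iP'+P_0$ for $i=1,2,3$. So $2X=\pm2iP'$ for one
of these $i$, which would make $P'$ a torsion point.

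(b) The discriminant of $E'$ is $2^{14}\cdot3^2\cdot17$, and the reduction at
$17$ is multiplicative. Thus $E'$ has no complex multiplication, and the image
is open by \cite{Se1}. The Tate parameter at $17$ has valuation one, so the
image modulo $p$ contains an element of order $p$. For $p\ge7$ an elliptic
curve over $\Q$ without complex multiplication has no rational cyclic isogeny
of degree $2p$ \cite{Ma,Ke}. Since $E'$ has a rational point of order two,
$E'[p]$ is irreducible. The image therefore contains $\SL_2(\F_p)$ by
\cite[Proposition 15]{Se1}, and its determinant is surjective.
\end{proof}

\subsection{Independence of the classes}
For $e\ge1$ let $K=\Q(t_0,t_1,t_2)$ be the extension of $K_0$ given by
\begin{equation}\label{masses}
m=m(t)=(-t_0^e,\ t_1^e,\ t_2^e,\ 1).
\end{equation}
Put $K'=K(\mu_e)$. This is a Galois extension of $K_0$ with metabelian group.

\begin{lem}\label{divisible}
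For every $p$ there is an integer $c_p\ge0$, independent of $e$ and equal to
$0$ if $p\ge7$, with the following property. If $N$ is a power of $p$,
$u\in\Z$, and $16uP_j\in N\,E_m(K')$, then $N$ divides $p^{c_p}u$. Moreover,
for $p\ge7$ the group $G_K$ acts on $E_m[p]$ through all of $\GL_2(\F_p)$.
\end{lem}

\begin{proof}
The image of $G_{K_0}$ in $\GL_2(\Z_p)$ contains a conjugate of the image for
the specialization $E'$. The image of $G_{K'}$ contains its second derived
subgroup. By Lemma \ref{special}(b) the closure of this subgroup is open in
$\SL_2(\Z_p)$, and it maps onto $\SL_2(\F_p)$ if $p\ge7$. This proves the last
assertion, the determinant being the cyclotomic character. It also shows that
$E_m(K')[p^\infty]$ is killed by a power $p^c$ independent of $e$, with $c=0$
for $p\ge7$.

Let $16uP_j=NX$ with $X\in E_m(K')$. For $\sigma\in\Gal(K'/K_0)$ the point
$\sigma X-X$ is killed by $N$, so $p^cX\in E_m(K_0)$. Points of $E_m(K_0)$
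extend to sections over the smooth scheme $Y$. We may therefore specialize,
and we get $16p^cuP'\in N\,E'(\Q)$.

The image of $P'$ in the finitely generated free group
$E'(\Q)/E'(\Q)_{\mathrm{tors}}$ is non-zero, which gives a constant $c_p$. If
$p\ge7$, then $E'(\Q)$ has no $p$-torsion, so this image is not divisible by
$p$ by Lemma \ref{special}(a). In this case we can take $c_p=0$.
\end{proof}

\begin{prop}\label{independent}
Let $\mathcal N$ be a finite set of prime powers and $e$ a common multiple of
its elements. There is an irreducible polynomial $\Phi\in\Q[t_0,t_1,t_2,X]$,
monic in $X$, with the following property. Let $t\in\Q^3$ be such that
$E=E_{m(t)}$ is an elliptic curve and $\Phi(t,X)$ is irreducible, and let
$N\in\mathcal N$ be a power of $p$. Then there are descents
$\xi_j\in H^1(\Q,M_N)$ of $s(P_j)$, $j=1,2,3$, such that for $u_j\in\Z$
\begin{equation}\label{relation}
u_1\xi_1+u_2\xi_2+u_3\xi_3=0\quad\Longrightarrow\quad
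N\mid p^{c_p}u_j\ \text{ for }j=1,2,3.
\end{equation}
If $p\ge7$, then also $\Gal(\Q(E[p])/\Q)=\GL_2(\F_p)$.
\end{prop}

\begin{proof}
We add an index $j$ to the objects of \S\ref{setup} attached to $P_j$. Over
$Y$ the four sections of $C_j$ are disjoint, because $x(P_j)$ is invertible.
The higher direct images of $\Z/N(2)$ under $U_j\to Y$ are therefore locally
constant and commute with base change. By the Leray spectral sequence the
construction of \S\ref{setup} gives a class in
$H^1(\pi_1(Y),\widetilde T_j/N)$, whose pull-back to any point of $Y$ is the
reduction of $s(P_j)$ for the fibre.

Let $\gamma_j$ be a cocycle representing this class, regarded as a function on
$G_{K_0}$. The elements
\[
\rho_1=(t_0t_1/t_2)^{4e/N},\qquad\rho_2=(t_0t_2/t_1)^{4e/N},\qquad
\rho_3=\bigl(t_0/(t_1t_2)\bigr)^{4e/N}
\]
of $K$ satisfy $\rho_j^N=r_j^4$. After changing $\gamma_j$ by a coboundary we
may thus assume that the residue of $\gamma_j(\sigma)$ is
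$(\sigma\rho_j/\rho_j)\otimes D_j$ for all $\sigma\in G_{K_0}$. The
restriction of $\gamma_j$ to $G_K$ then has values in $M_N$. It defines a
descent $\xi_j\in H^1(K,M_N)$.

We first prove (\ref{relation}) for these classes over $K$. For
$\sigma\in G_{K_0(\mu_e)}$ and $\tau\in G_{K'}$ the cocycle relation gives
\[
\sigma\gamma_j(\sigma^{-1}\tau\sigma)-\gamma_j(\tau)=(\tau-1)\gamma_j(\sigma).
\]
Hence $\sigma\xi_j-\xi_j\in H^1(K',M_N)$ is the image of
$(\sigma\rho_j/\rho_j)\otimes D_j$ under the connecting map of (\ref{residue})
modulo $N$. That sequence is the Tate twist of
\[
0\to E_m[N]\to H^1(U_{j,\overline K},\mu_N)\to\Lambda_j/N\to0,
\]
whose connecting map sends a divisor, up to sign, to the Kummer class of its
sum. Write $\delta:E_m(K')/N\hookrightarrow H^1(K',E_m[N])$ for the Kummer
map. We obtain
\begin{equation}\label{deck}
\sigma\xi_j-\xi_j=\pm(\sigma\rho_j/\rho_j)\otimes\delta(2P_j)
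\quad\text{in }H^1(K',M_N)=\mu_N\otimes H^1(K',E_m[N]).
\end{equation}

Let $\zeta$ be a primitive $e$-th root of unity. Choose
$\sigma_1,\sigma_2,\sigma_3\in G_{K_0(\mu_e)}$ that multiply $(t_0,t_1,t_2)$
by $(\zeta,\zeta,1)$, $(\zeta,1,\zeta)$ and $(1,\zeta^{-1},\zeta^{-1})$,
respectively. Then $\sigma_j$ multiplies $\rho_j$ by $(\zeta^{e/N})^8$ and
fixes the other two $\rho_i$. Suppose that $\sum u_i\xi_i=0$. Restrict to $K'$
and apply $\sigma_j-1$. By (\ref{deck}) we get $\delta(16u_jP_j)=0$, and Lemma
\ref{divisible} gives $N\mid p^{c_p}u_j$.

It remains to specialize. Let $Y_e$ be the finite \'etale cover of $Y$ with
function field $K$. Choose a finite quotient $G$ of $\pi_1(Y_e)$ through which
the actions on all $E_m[N]$ and $\mu_N$, and all the restricted cocycles
$\gamma_j$, factor for $N\in\mathcal N$. Let $\Phi$ be the minimal polynomial
of a primitive element, integral over $\Q[t_0,t_1,t_2]$, of the corresponding
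extension of $K$.

If $t\in Y_e(\Q)$ and $\Phi(t,X)$ is irreducible, then the homomorphism
$G_\Q\to G$ defined by $t$ is surjective. The inflation maps from $H^1(G,M_N)$
to $H^1(\Q,M_N)$ and to $H^1(K,M_N)$ are then both injective. So the
specialized classes, which are descents for the fibre at $t$, satisfy the same
relations as the generic ones. The assertion on $\Q(E[p])$ follows from Lemma
\ref{divisible} and the surjectivity of $G_\Q\to G$.
\end{proof}

\section{The choice of parameters}\label{parameters}

Fix $n\ge2$ and let $S$ be the set of primes dividing $30n$. In this section
we choose $t$ so that Proposition \ref{local} applies outside
$S\cup\{t_0,t_1,t_2\}$, and so that the constant $h$ of \S\ref{duality} is
bounded independently of $e$.

\subsection{The primes in $S$}
At $m^\circ=(-1,1,1,1)$ we have $a=4$ and $b=-16$. The curve $E_{m^\circ}$ is
isomorphic to
\[
E^\circ:\ y^2=x^3+x^2-x,
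\]
which has discriminant $80$ and $j$-invariant $2^{14}/5$. It has good
reduction outside $\{2,5\}$, and additive, potentially good reduction at $2$.
Modulo $5$ its equation is $y^2=x(x-2)^2$. As $2$ is not a square modulo $5$,
the reduction there is non-split multiplicative. By Lemma \ref{invariants} the
groups $H^0(\Q_v,W)$ and $H^0(\Q_v,W^*)$ for $E^\circ$ are finite for all $v$
and $p$.

\begin{lem}\label{near}
There is an integer $R$, divisible by $225$ and with all prime factors in $S$,
with the following property. If $m\in\Z^4$ and $m\equiv m^\circ\pmod R$, then
$E_m$ is an elliptic curve, and for all $v,p\in S$ the groups $H^0(\Q_v,W)$
and $H^0(\Q_v,W^*)$ for $E_m$ are isomorphic to those for $E^\circ$.
\end{lem}

\begin{proof}
Let $p^c$ kill the two groups for $E^\circ$. If $m$ is $v$-adically close
enough to $m^\circ$, then $E_m$ is smooth, and by Krasner's lemma
$E_m[p^{c+1}]\cong E^\circ[p^{c+1}]$ as $G_{\Q_v}$-modules. The groups for the
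two curves then have isomorphic $p^{c+1}$-torsion. In particular those for
$E_m$ have no element of order $p^{c+1}$, and the lemma follows.
\end{proof}

\subsection{The primes outside $S$}

\begin{prop}\label{choice}
Let $e$ be a multiple of $\#(\Z/R)^\times$, and let
$\Phi\in\Q[t_0,t_1,t_2,X]$ be irreducible and monic in $X$. There are distinct
primes $t_0,t_1,t_2\notin S$, with $t_0$ arbitrarily large, such that
$m=m(t)$ is congruent to $m^\circ$ modulo $R$ and the following hold.
\begin{enumerate}[(P1)]
\item $\Phi(t,X)$ is irreducible.
\item No $t_i+1$ is divisible by $4$, by $9$, by $25$, or by a prime $p\ge7$
in $S$.
\item $E_m$ has non-split multiplicative reduction at $t_0$, $t_1$ and $t_2$.
\item At every prime $v\notin S\cup\{t_0,t_1,t_2\}$ the points $P_1,P_2,P_3$
satisfy (L1) and (L2).
\end{enumerate}
\end{prop}

\begin{proof}
The congruence $m\equiv m^\circ\pmod R$ holds for any primes $t_i\notin S$, by
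the assumption on $e$.

We use the following observation three times. Let $d$ be an integer with
$\ord_\ell(d)=1$ for $\ell=3$ or $\ell=5$. Suppose that non-zero residues are
prescribed modulo finitely many primes outside $S$. Then there is a coprime
residue class all of whose primes $t$ have these residues, satisfy (P2), and
have $\bigl(\frac dt\bigr)=-1$.

Indeed, the quadratic character of $\Q(\sqrt d)$ is the product of the
Legendre symbol modulo $\ell$ and a character $\chi$ of conductor prime to
$\ell$. First fix $t$ modulo an integer prime to $\ell$, so that all
conditions away from $\ell$ hold and $\chi(t)$ is determined. Then take
$t\equiv1$ or $t\equiv2\pmod{\ell^2}$. Both choices are compatible with (P2),
and they give opposite Legendre symbols.

We now choose $t_1,t_2,t_0$, in this order and each larger than the last. At
each step Lemma \ref{hilbert} allows us to keep $\Phi$ irreducible.
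\begin{itemize}
\item For $t_1$ take $d_1=5$.
\item For $t_2$ take $d_2=m_1^2+4$, which is congruent to $5$ modulo $25$.
Prescribe $t_2\equiv1\pmod{t_1}$.
\item For $t_0$ take $d_0=m_1^2+m_2^2+1-2(m_1m_2+m_1+m_2)$, which is congruent
to $-3$ modulo $9$. Prescribe $t_0\equiv1\pmod{t_1t_2}$. In addition, consider
the finitely many primes $v\notin S\cup\{t_1,t_2\}$ modulo which two of
$m_1,m_2,m_3$ are congruent. For each of them choose such a pair, let
$i(v)\in\{1,2,3\}$ be the remaining index, and prescribe
$t_0\equiv t_{i(v)}\pmod v$, where $t_3=1$.
\end{itemize}
Then (P1) and (P2) hold. The prescribed congruences give $b\equiv0$ and
$a\equiv d_i\pmod{t_i}$ for $i=0,1,2$. So the reduction of $E_m$ at $t_i$ is
$y^2=x^2(x+d_i)$ with $d_i$ a non-square, which proves (P3).

Let $v\notin S\cup\{t_0,t_1,t_2\}$. Then $v$ is odd and all $m_i$ are units at
$v$, so (L1) holds. Suppose that $P_j$ reduces to a singular point. Then
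$y(P_j)\equiv0$ and $2x(P_j)+a\equiv0\pmod v$. By (\ref{identity}) this means
\[
m_0+m_j\equiv m_{j'}+m_{j''},\qquad m_0m_j\equiv m_{j'}m_{j''}\pmod v.
\]
So the four $m_i$ fall into two congruent pairs. In particular two of
$m_1,m_2,m_3$ are congruent, the index $i(v)$ is defined, and
$m_0\equiv m_{i(v)}$. But we arranged that $m_0\equiv-m_{i(v)}$. This is a
contradiction, and (P4) follows.
\end{proof}

\section{Selmer groups and class groups}

We can now combine Propositions \ref{transfer}, \ref{local}, \ref{independent}
and \ref{choice}.

\begin{thm}\label{main}
For every $n\ge2$ there are infinitely many elliptic curves $E/\Q$, pairwise
non-isomorphic over $\overline\Q$ and without complex multiplication, such
that $\Sel(E)$ contains a subgroup isomorphic to $(\Z/n)^2$.
\end{thm}

\begin{proof}
Let $S$ and $R$ be as in \S\ref{parameters}. For each $p\mid n$ we use the
modules of the fixed curve $E^\circ$ to define
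\[
h_p=5^3\prod_{v\in S}\#H^0(\Q_v,W^*),\qquad p^{w_p}=\#H^0(\Q_p,W).
\]
Put $\nu_p=\ord_p(n)$, choose $\kappa_p$ with $p^{\kappa_p-\nu_p}>4h_p^3$, and
put $N_p=p^{\kappa_p+c_p+w_p}$. None of these numbers depends on $e$. Now let
$e$ be a common multiple of $\#(\Z/R)^\times$ and the $N_p$. Take $\Phi$ from
Proposition \ref{independent} for $\mathcal N=\{N_p:p\mid n\}$, and take $t$
from Proposition \ref{choice}. Put $E=E_{m(t)}$ and
$\Sigma=S\cup\{t_0,t_1,t_2\}$.

Fix $p\mid n$. By (P2), (P3) and Lemma \ref{invariants}(c) the groups
$H^0(\Q_{t_i},W^*)$ for $E$ have order at most $5$. By Lemma \ref{near} the
groups $H^0(\Q_v,W^*)$ for $v\in S$ are those of $E^\circ$. In particular they
are finite, which excludes split multiplicative reduction. So $\Sigma$
satisfies the assumption of \S\ref{duality}, and $h\le h_p$.

Let $\xi_1,\xi_2,\xi_3\in H^1(\Q,M_{N_p})$ be the descents given by
Proposition \ref{independent}, and let $\bar\xi_j$ be their images in
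$H^1(\Q,W)$. By (P4) and Proposition \ref{local} the $\bar\xi_j$ lie in
$A^\Sigma$. The kernel of $H^1(\Q,M_{N_p})\to H^1(\Q,W)$ is a quotient of
$H^0(\Q,W)$, so by Lemma \ref{near} it is killed by $p^{w_p}$. Thus
$\sum u_j\bar\xi_j=0$ implies $\sum p^{w_p}u_j\xi_j=0$, and then
(\ref{relation}) shows that $p^{\kappa_p}$ divides each $u_j$.

The finite abelian group generated by the $\bar\xi_j$ therefore has
$(\Z/p^{\kappa_p})^3$ as a quotient, and hence also as a subgroup. Proposition
\ref{transfer} with $d=2$ shows that $\Sel_p(E)$ contains $(\Z/p^{\nu_p})^2$.
This holds for every $p\mid n$.

Finally, $j(E)$ has negative valuation at $t_0$. So $E$ has no complex
multiplication, and since $t_0$ can be arbitrarily large we obtain infinitely
many $j$-invariants.
\end{proof}

By the duality recalled in \S\ref{selmer} we deduce:

\begin{cor}\label{sha}
Let $E$ be one of the curves of Theorem \ref{main}. If $\Sel_p(E)$ is finite
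for all $p\mid n$, as the Bloch--Kato conjecture predicts, then the
Tate--Shafarevich group of $h^1(E)(2)$ contains $(\Z/n)^2$. \qed
\end{cor}

For $p\ge7$ all the bounded losses in the proof above disappear, and we can
work modulo $p$. Write $E[p]^\vee=\Hom(E[p],\F_p)=M_p^*$.

\begin{thm}\label{classgroup}
Let $p\ge7$ be prime. There are infinitely many elliptic curves $E/\Q$,
pairwise non-isomorphic over $\overline\Q$, such that $L=\Q(E[p])$ has Galois
group $\GL_2(\F_p)$ over $\Q$ and the ideal class group of $L$ surjects
equivariantly onto $E[p]^\vee\oplus E[p]^\vee$.
\end{thm}

\begin{proof}
Take $n=p$, so that $S=\{2,3,5,p\}$. Let $\mathcal N=\{p\}$, and choose $e$,
$\Phi$, $t$, $E$ and $\Sigma$ as in the last proof. The Galois group is
$\GL_2(\F_p)$ by Proposition \ref{independent}.

We claim that $H^0(\Q_v,M_p^*)=0$ for all $v\in\Sigma$. For $v=t_i$ this
follows from (P2), (P3) and Lemma \ref{invariants}(c). For $v\in S$ it is
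enough, by Lemma \ref{near}, to show that $E^\circ[p]$ has no non-zero
quotient with trivial $G_{\Q_v}$-action.
\begin{itemize}
\item At $v=2$ inertia acts through a non-trivial subgroup of $\SL_2(\F_p)$ of
order dividing $24$. Such a subgroup has no coinvariants.
\item At $v=3$ the reduction is good, and $\#E^\circ(\F_3)=6$ is prime to $p$.
\item At $v=5$ Lemma \ref{invariants}(c) applies, and $p\nmid12$.
\item At $v=p$ the reduction is good. A trivial quotient would have to be the
\'etale quotient of $E^\circ[p]$, so $p$ would divide $\#E^\circ(\F_p)$. This
order is even, and it is less than $2p$ by Hasse's bound.
\end{itemize}

Apply (\ref{ratio}) to $M_p$, with the unramified condition at every
$v\notin\Sigma$. It gives $\#\mathcal A=p\,\#\mathcal B$. Here $\mathcal B$
consists of the classes in $H^1(\Q,M_p^*)$ that are unramified outside
$\Sigma$ and trivial at the primes in $\Sigma$. By Proposition \ref{local} the
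classes $\xi_1,\xi_2,\xi_3$ lie in $\mathcal A$, and they are linearly
independent because $c_p=0$. Hence $\dim_{\F_p}\mathcal B\ge2$.

The central element $-1\in\GL_2(\F_p)$ acts on $M_p^*$ as $-1$, so
$H^1(\Gal(L/\Q),M_p^*)=0$. Restriction to $L$ therefore embeds $\mathcal B$ in
the group of equivariant homomorphisms $G_L\to M_p^*$ that are unramified
everywhere. By class field theory these factor through the class group of $L$.
Since $M_p^*$ is absolutely irreducible, two independent such homomorphisms
define a surjection onto $M_p^*\oplus M_p^*$.
\end{proof}

\subsection{Comparison with other results}
The class group constructions of \cite{Ya} and \cite{We} use elements whose
divisors are $N$-th multiples. Our descents are the analogue for $K_2$, with
the divisor replaced by the tame symbol. The symbols themselves are of the
kind introduced by Bloch \cite{Bl}. Goncharov and Levin \cite{GL} determined
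when symbols supported on non-torsion points give elements of $K_2(E)$ itself.
Specializing a geometric class by Hilbert's theorem, and controlling it at
finitely many places by approximation, is a method of Mestre, Levin, Gillibert
and Bilu; see \cite{BiG} and the references there.

Kimura \cite{Ki} works with the critical value $\zeta_F(-1)$ of a real
quadratic field $F$. There the Euler characteristic accounts for no class, and
a single geometric class suffices. The value $L(E,2)$ is not critical, which
is why three classes yield only two elements in Theorem \ref{main}.

The results of \cite{PS} concern the standard representation $E[p]$ of
$\GL_2(\F_p)$. The representation in Theorem \ref{classgroup} is a different
one, since its central character is inverse to that of $E[p]$.

\end{document}
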